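\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{KK}{Theorem KK}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\U}{\mathcal U}
\newcommand{\EA}{E(\mathcal A)}
\newcommand{\EB}{E(\mathcal B)}
\newcommand{\eps}{\varepsilon}
\newcommand{\ball}{\operatorname{ball}}
\newcommand{\half}{\tfrac12}

\begin{document}
\title[Approximate sequential isomorphisms]{Approximate sequential
isomorphisms between the sets of von Neumann algebra effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 46L10, 47B49, 39B82}

\begin{abstract}
We prove that sequential isomorphisms of von Neumann algebra effects
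are stable. If the algebras have no commutative direct summands, then
every map which is a sequential isomorphism up to a small error is
uniformly close to the direct sum of a *-isomorphism and a
*-antiisomorphism. The admissible error does not depend on the
algebras, and neither linearity nor continuity is assumed. Analogous
results hold for nonlinear approximate *-isomorphisms and approximate
isometries of arbitrary von Neumann algebras. In particular, von
Neumann algebras whose unit balls are close in the Gromov--Hausdorff
distance are Jordan *-isomorphic. The proof combines a version of
Arveson's extension theorem for nonlinear approximate embeddings with
the recent solution of the Kadison--Kastler conjecture.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

A quantum measurement with two outcomes is described by an effect,
that is, by an operator $A$ with $0\leq A\leq I$. Gudder and Nagy
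\cite{GN01} represented the measurement of $A$ followed by that of $B$
by the sequential product
\[
A\circ B=A^{1/2}BA^{1/2}.
\]
The set $\EA$ of effects in a unital $C^*$-algebra $\A$ is closed
under this operation, and one may ask how much of $\A$ the operation
determines.

For all effects on a Hilbert space of dimension at least three, the
sequential automorphisms were found by Gudder and Greechie
\cite{GG02}. Moln\'ar \cite{Mol03} settled the problem for von Neumann
algebras: in the absence of commutative direct summands, a bijection
which preserves the sequential product is the restriction of a Jordan
*-isomorphism. Later work dealt with non-bijective maps on matrices
\cite{DM12,MV16} and with related transformations on $C^*$-algebras
\cite{HO24}.

These theorems require an equation to hold exactly, whereas a
physical symmetry can be tested only with finite accuracy. One would
like to know that an approximate symmetry is close to a true one, with
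an error that does not grow with the system. This cannot be taken for
granted. Cuesta and Wolf \cite{CW19} showed that Wigner's theorem has no
dimension-free stability of this kind.

The corresponding question for homomorphisms is known as Ulam's
stability problem. Johnson \cite{Joh88} treated linear maps on amenable
algebras. For nonlinear maps there are results of \v Semrl \cite{Sem99}
on commutative algebras, of Farah \cite{Far11} and of McKenney and
Vignati \cite{MV19} on finite-dimensional and AF algebras, and of
Alekseev, Farah and Thom \cite{AFT26} on classes of nuclear algebras.
Beyond the amenable setting, Ricard and Roydor \cite{RR14} proved that
von Neumann algebras are stable under linear, almost completely
isometric bijections. Roydor \cite{Roy22} obtained stability for the
ordinary Banach--Mazur distance under assumptions on Hochschild
cohomology.

There is also a spatial version of the question, due to Kadison and
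Kastler \cite{KK72}. For $C^*$-algebras $\M,\N$ on the same Hilbert
space, let $d(\M,\N)$ be the Hausdorff distance between their closed
unit balls. Christensen \cite{Chr80} showed that a von Neumann algebra
close to an injective one is unitarily conjugate to it. The general
case was solved in the recent preprint \cite{OAI26}.

\begin{KK}[\cite{OAI26}]
For every $\eps>0$ there is $\delta>0$ with the following property. If
$H$ is a Hilbert space and $\M,\N\subset B(H)$ are von Neumann algebras
containing $I$ with $d(\M,\N)<\delta$, then $u\M u^*=\N$ for some
unitary $u$ with $\|u-I\|<\eps$.
\end{KK}

An approximate symmetry provides neither a linear map nor a Hilbert
space on which the two algebras are close, so none of these results
applies to it in general. In this paper we construct both, and thereby
solve the stability problem for isomorphisms of arbitrary von Neumann
algebras.

We now give the definitions. All $C^*$-algebras are unital, and
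$\ball\A$ is the closed unit ball of $\A$. A Jordan *-isomorphism is a
linear bijection which preserves adjoints and squares. Between von
Neumann algebras, such a map is the direct sum of a *-isomorphism and a
*-antiisomorphism \cite{Kad51}. A map $\phi:\EA\to\EB$ is
\emph{$\delta$-sequential} if
\[
\|\phi(A\circ B)-\phi(A)\circ\phi(B)\|\leq\delta\qquad(A,B\in\EA),
\]
and \emph{sequential} if this holds with $\delta=0$. A
$\delta$-sequential map $\phi$ is a \emph{$\delta$-sequential
isomorphism} if there is a $\delta$-sequential map $\psi:\EB\to\EA$
such that
\[
\|\psi(\phi(A))-A\|\leq\delta,\quad\|\phi(\psi(B))-B\|\leq\delta
\qquad(A\in\EA,\ B\in\EB).
\]
For example, $\phi$ may be a bijection such that $\phi$ and $\phi^{-1}$
are $\delta$-sequential. Our main result is the following.

\begin{theorem}\label{T:seq}
For every $\eps>0$ there is $\delta>0$ with the following property. Let
$\A,\B$ be von Neumann algebras and let $\phi:\EA\to\EB$ be a
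$\delta$-sequential isomorphism. Suppose that
\begin{itemize}
\item[(a)] $\A$ and $\B$ have no commutative direct summands, or
\item[(b)] $\|\phi(\half I)-\half I\|\leq\delta$.
\end{itemize}
Then there is a Jordan *-isomorphism $\Phi:\A\to\B$ such that
\[
\|\phi(A)-\Phi(A)\|\leq\eps\qquad(A\in\EA).
\]
\end{theorem}

Some condition like (a) or (b) is needed, since $A\mapsto A^2$ is a
sequential automorphism when the algebra is commutative. An exact
sequential isomorphism which satisfies (a) is, by the theorem, a uniform
limit of Jordan *-isomorphisms. Thus the noncommutative case of
Moln\'ar's result is recovered.

Theorem~\ref{T:seq} rests on the stability of *-isomorphisms. We call
$\theta:\ball\A\to\ball\B$ a \emph{$\delta$-*-embedding} if each of the
numbers
\[
\begin{gathered}
\|\theta(\lambda x+\mu y)-\lambda\theta(x)-\mu\theta(y)\|,\qquad
\|\theta(xy)-\theta(x)\theta(y)\|,\\
\|\theta(x^*)-\theta(x)^*\|,\qquad\|\theta(I)-I\|,\qquad
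\bigl|\|\theta(x)\|-\|x\|\bigr|
\end{gathered}
\]
is at most $\delta$ whenever $x,y\in\ball\A$ and $\lambda,\mu\in\mathbb C$,
$|\lambda|+|\mu|\leq1$. It is a \emph{$\delta$-*-isomorphism} if, in
addition, its range is $\delta$-dense, meaning that every point of
$\ball\B$ is within $\delta$ of a value of $\theta$. Up to constants,
these are the notions used in \cite{Far11,MV19}.

\begin{theorem}\label{T:star}
For every $\eps>0$ there is $\delta>0$ with the following property. Let
$\A,\B$ be $C^*$-algebras with $I\in\B\subset B(H)$, and let
$\theta:\ball\A\to\ball\B$ be a $\delta$-*-isomorphism. Then there is a
faithful unital *-representation $\pi$ of $\A$ on $H$ such that
\[
\|\theta(x)-\pi(x)\|\leq\eps\qquad(x\in\ball\A).
\]
If $\B$ is a von Neumann algebra on $H$, then $\pi$ can be chosen so
that $\pi(\A)=\B$.
\end{theorem}

The last assertion fails for general $C^*$-algebras, because there are
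arbitrarily close $C^*$-algebras which are not isomorphic \cite{CC83}.

The metric alone is also enough. A map $\theta$ between metric spaces is
a \emph{$\delta$-isometry} if it changes every distance by at most
$\delta$ and has $\delta$-dense range.

\begin{theorem}\label{T:metric}
For every $\eps>0$ there is $\delta>0$ with the following property. Let
$\A,\B$ be von Neumann algebras, and let $\theta$ be a $\delta$-isometry
from $\EA$ to $\EB$, or from $\ball\A$ to $\ball\B$. Then $\A$ and $\B$
are Jordan *-isomorphic, and $\theta$ is uniformly within $\eps$ of a
surjective isometry between the same sets.
\end{theorem}

\begin{corollary}\label{C:rigid}
There is an absolute constant $\delta_0>0$ for which the following hold.
\begin{itemize}
\item[(i)] Two von Neumann algebras are Jordan *-isomorphic if the
Gromov--Hausdorff distance of their unit balls is less than $\delta_0$,
or if their Banach--Mazur distance is less than $1+\delta_0$.
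\item[(ii)] Two $C^*$-algebras which admit a $\delta_0$-*-isomorphism
have *-isomorphic second duals. If one of them is separable and nuclear,
then they are *-isomorphic.
\end{itemize}
\end{corollary}

All these results depend on Theorem KK, which we use as a black box.
Some such input is unavoidable: close von Neumann algebras admit an
approximate *-isomorphism, so Theorem~\ref{T:star} includes the
assertion that they are isomorphic. The two main new steps,
Propositions~\ref{P:arv} and~\ref{P:seq}, are independent of
\cite{OAI26}. Our method gives no explicit formula for $\delta$.

\section{Proofs}

When a number $\delta>0$ is under consideration, $x\approx y$ means that
$\|x-y\|\leq c\delta$ with an absolute constant $c$. The constant may
change from one occurrence to the next, but it never depends on the
algebras, on dimensions or on the choices made. Applying a
$\delta$-*-embedding $\theta$ to $\half x-\half y$, we see that
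\begin{equation}\label{E:dist}
\bigl|\|\theta(x)-\theta(y)\|-\|x-y\|\bigr|\leq4\delta .
\end{equation}

The first auxiliary result produces a linear map from nonlinear data.
For an exact embedding it is a consequence of Arveson's extension
theorem. The proof adapts the excision of pure states \cite{AAP86} and
the averaging methods for approximate group representations of
\cite{Kaz82,DOT19}.

\begin{proposition}\label{P:arv}
Let $\A,\B$ be $C^*$-algebras, let $\psi:\ball\B\to\ball\A$ be a
$\delta$-*-embedding, and let $\sigma:\B\to B(H)$ be a unital
*-representation. Then there is a unital completely positive map
$L:\A\to B(H)$ such that
\[
L(\psi(y))\approx\sigma(y)\qquad(y\in\ball\B).
\]
\end{proposition}

\begin{proof}
We may assume that $\delta$ is smaller than any prescribed absolute
constant, since otherwise every unital completely positive map will do.

\emph{Step 1: reductions.} It is enough to treat irreducible $\sigma$.
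Indeed, taking direct sums then gives a map $L_0$ for a faithful
representation $\sigma_0$, on a space $K$ say. By Arveson's extension
theorem there is a unital completely positive $\Lambda:B(K)\to B(H)$
with $\Lambda\sigma_0=\sigma$, and $L=\Lambda L_0$ works for $\sigma$.

Let $\sigma$ be irreducible. Fix a finite set $Y\subset\ball\B$ and a
nonzero finite-dimensional subspace $H_0\subset H$ with projection $P$.
Put $q(y)=P\sigma(y)|_{H_0}$. We shall find a unital completely positive
map $L_0:\A\to B(H_0)$ such that
\begin{equation}\label{E:local}
L_0(\psi(y))\approx q(y)\qquad(y\in Y).
\end{equation}
This suffices. As $Y$ and $H_0$ increase, any cluster point of the maps
$x\mapsto L_0(x)P$ in the pointwise weak operator topology has the
required properties.

\emph{Step 2: excision.} Let $\D$ be the $C^*$-algebra of those
$z\in\B$ for which $\sigma(z)$ commutes with $P$. By Kadison's
transitivity theorem, $q$ restricts to a *-homomorphism of $\D$ onto
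$B(H_0)$. Let $\mathcal J\subset\D$ be its kernel. Choose an approximate
unit $(e_\alpha)$ of $\mathcal J$ which is quasicentral for $\D$
\cite{Arv77}, and put $h_\alpha=I-e_\alpha$. Then
$0\leq h_\alpha\leq I$, $q(h_\alpha)=I$, and
\begin{equation}\label{E:qc}
\|zh_\alpha-h_\alpha z\|\to0,\qquad\|zh_\alpha\|\to\|q(z)\|
\qquad(z\in\D).
\end{equation}
The convergence is uniform on compact subsets of $\D$. We also have
\begin{equation}\label{E:exc}
\|h_\alpha yh_\alpha\|\to0\qquad(y\in\B,\ q(y)=0).
\end{equation}
To see this, apply the transitivity theorem to the real and imaginary
parts of the finite rank operator $\sigma(y)P$. It gives $y_1\in\B$ with
$\sigma(y_1)P=\sigma(y)P$ and
$\sigma(y_1^*)P=(\sigma(y)P)^*P=0$. If $y_2=y-y_1$, then $y_1y_1^*$ and
$y_2^*y_2$ belong to $\mathcal J$. Hence $h_\alpha y_1\to0$ and
$y_2h_\alpha\to0$, which proves \eqref{E:exc}.

Contractions in $B(H_0)$ lift to contractions in $\D$, and $\ball B(H_0)$
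is compact. Thus there is a Borel map $s:\ball B(H_0)\to\ball\D$ with
finite range such that $\|q(s(m))-m\|\leq\delta$ for all $m$. By
\eqref{E:qc} and \eqref{E:exc} we can choose $h=h_\alpha$ so that
\[
\begin{gathered}
s(m)h\approx hs(m),\qquad s(m)s(n)h\approx s(mn)h,\\
s(m)^*h\approx s(m^*)h,\qquad s(I)h\approx h,\\
s(\lambda m+\mu n)h\approx\lambda s(m)h+\mu s(n)h,\qquad
hyh\approx hs(q(y))h
\end{gathered}
\]
for all $m,n\in\ball B(H_0)$, $|\lambda|+|\mu|\leq1$ and $y\in Y$. For
the last relation, pick $z\in\D$ with $q(z)=q(y)$, and apply
\eqref{E:exc} to $y-z$ and \eqref{E:qc} to $z-s(q(y))$.

Set $a(m)=\psi(s(m))$ and $b=\psi(h^{1/2})^*\psi(h^{1/2})$. Then
$0\leq b\leq I$ and $b\approx\psi(h)$. Since $\|h\|=1$, we have
$\|b\|\approx1$. By \eqref{E:dist} the relations above pass to $\A$:
\begin{gather}
a(m)b\approx ba(m),\qquad a(m)a(n)b\approx a(mn)b,\label{E:r1}\\
a(m)^*b\approx a(m^*)b,\qquad a(I)b\approx b,\label{E:r2}\\
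a(\lambda m+\mu n)b\approx\lambda a(m)b+\mu a(n)b,\label{E:r3}\\
b\psi(y)b\approx ba(q(y))b\qquad(y\in Y).\label{E:r4}
\end{gather}
Taking adjoints in the first relation of \eqref{E:r1} and using
\eqref{E:r2}, we also get $ba(m)^*\approx ba(m^*)$.

\emph{Step 3: averaging.} Represent $\A$ faithfully and unitally on a
Hilbert space $H'$. Let $G$ be the unitary group of $H_0$ with its
normalized Haar measure. On $L^2(G;H')$ consider the representation
$(\rho(u)F)(v)=F(u^*v)$, and define a contraction by
\[
V:H'\to L^2(G;H'),\qquad(V\xi)(v)=a(v^*)b\xi .
\]
For $u,v\in G$ we have $a(v^*)ba(u)\approx a(v^*u)b$ and
$ba(v^*)^*a(v^*)b\approx b^2$. These are estimates in operator norm,
uniform in $v$. Consequently,
\begin{equation}\label{E:V}
Va(u)\approx\rho(u)V,\qquad V^*V\approx b^2 .
\end{equation}
Further, $Va(u)^*\approx Va(u^*)\approx\rho(u)^*V$, and so
\begin{equation}\label{E:Vstar}
a(u)V^*\approx V^*\rho(u).
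\end{equation}
It follows that $\rho(u)VV^*\approx VV^*\rho(u)$. The weak integral
\[
T=\int_G\rho(u)VV^*\rho(u)^*\,du
\]
is therefore a positive contraction which commutes with $\rho(G)$ and
satisfies $T\approx VV^*$. In particular, $\|T\|\approx\|b\|^2\approx1$.

The spectral subspace of $T$ for $[\|T\|-\delta,\|T\|]$ is nonzero and
invariant under $\rho$. Since $G$ is compact, it contains a
finite-dimensional irreducible subspace $K_0$. Let $\tau$ be the
restriction of $\rho$ to $K_0$, let $\iota$ be the inclusion map of
$K_0$, and put $W=V^*\iota$. From $T\iota\approx\iota$, \eqref{E:V} and
\eqref{E:Vstar} we obtain
\[
W^*W\approx I,\qquad a(u)W\approx W\tau(u),\qquad
b^2W\approx V^*VV^*\iota\approx W .
\]
As $I-b=(I+b)^{-1}(I-b^2)$, we also have $bW\approx W$. Hence the map
$\gamma(m)=W^*a(m)W$ satisfies
\begin{equation}\label{E:gamma}
\gamma(u)\approx\tau(u)\quad(u\in G),\qquad
\gamma(\lambda m+\mu n)\approx\lambda\gamma(m)+\mu\gamma(n),
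\end{equation}
where the second relation comes from \eqref{E:r3}.

\emph{Step 4: identification of $\tau$.} If $p$ is a projection on
$H_0$, then $e^{itp}=(I-p)+e^{it}p$, and \eqref{E:gamma} yields
\[
\tau(e^{itp})\approx\gamma(I-p)+e^{it}\gamma(p)\qquad(t\in\mathbb R).
\]
For an integer $k\neq0,1$, the projection
\[
\frac1{2\pi}\int_0^{2\pi}e^{-ikt}\tau(e^{itp})\,dt
\]
thus has norm less than $1$, so it is zero. When $p=I$ the same is true
for $k=0$, because $\gamma(0)\approx0$. Apply this to $I$ and to the
rank-one projections of an orthonormal basis of $H_0$. We find that every
weight of $\tau$ has entries in $\{0,1\}$ with sum $1$. The highest
weight is then $(1,0,\dots,0)$, so $\tau$ is unitarily equivalent to the
defining representation of $G$.

We may therefore identify $K_0$ with $H_0$ in such a way that
$\tau(u)=u$. Every contraction on $H_0$ is the average of two unitaries.
By \eqref{E:gamma}, $\gamma(m)\approx m$ for all $m\in\ball B(H_0)$.
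Using \eqref{E:r4}, we conclude that for $y\in Y$
\[
W^*\psi(y)W\approx W^*b\psi(y)bW\approx W^*ba(q(y))bW
\approx\gamma(q(y))\approx q(y).
\]
The isometry $W_0=W(W^*W)^{-1/2}$ satisfies $W_0\approx W$. Thus
$L_0(x)=W_0^*xW_0$ fulfils \eqref{E:local}.
\end{proof}

Here is how the proposition will be used. Applied to an approximate
inverse of an approximate *-isomorphism, it gives an almost
multiplicative, completely positive map. We correct this map to a
representation and then move the range of the representation onto the
target algebra. This proves Theorem~\ref{T:star}. For the other two
theorems we pass to ultraproducts, where the errors disappear. We show
that the resulting map is a Jordan *-isomorphism, and return to the
original algebras by means of Theorem~\ref{T:star}.

We need the following consequence of Theorem KK. The connection between
perturbations and distances to commutants is well known; see
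\cite{Chr77,CCSSWW13}.

\begin{lemma}\label{L:comm}
For every $\eps>0$ there is $\delta>0$ with the following property. Let
$I\in\C\subset B(K)$ be a $C^*$-algebra and let $P\in B(K)$ be a
projection with $\|Px-xP\|\leq\delta$ for all $x\in\ball\C$. Then
$UPU^*\in\C'$ for some unitary $U$ with $\|U-I\|\leq\eps$.
\end{lemma}

\begin{proof}
We write $o(1)$ for quantities which tend to $0$ with $\delta$, uniformly
in the other data. Put $\M=\C''$ and $S=2P-I$. By Kaplansky's density
theorem, $\|SxS-x\|\leq2\delta$ for $x\in\ball\M$. Theorem KK gives a
unitary $u$ with $\|u-I\|=o(1)$ and $uS\M Su^*=\M$. The automorphism
$\beta(x)=uSxSu^*$ of $\M$ satisfies $\|\beta-\mathrm{id}\|=o(1)$.

By \cite[Lemma 5 and Theorem 7]{KR67}, an automorphism $\beta$ of a von
Neumann algebra with $\|\beta-\mathrm{id}\|<2$ is implemented by a unitary
$w$ in the algebra whose spectrum lies in the half-plane
$\operatorname{Re}z\geq\half(4-\|\beta-\mathrm{id}\|^2)^{1/2}$. In our
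case $\|w-I\|=o(1)$, and $w^*uS\in\M'$. The real part of $w^*uS$ is
within $o(1)$ of $S$, so its spectral projection $Q\in\M'$ for
$(0,\infty)$ is within $o(1)$ of $P$. Finally, projections at distance
$o(1)$ are conjugate by a unitary within $o(1)$ of $I$.
\end{proof}

We recall that Kaplansky's theorem and the weak compactness of balls give
\begin{equation}\label{E:closure}
d(\M'',\N'')\leq d(\M,\N)
\end{equation}
for $C^*$-algebras $\M,\N\subset B(H)$ containing $I$.

\begin{proof}[Proof of Theorem~\ref{T:star}]
For $y\in\ball\B$ choose $\psi(y)\in\ball\A$ with
$\|\theta(\psi(y))-y\|\leq\delta$. By \eqref{E:dist},
$\psi(\theta(x))\approx x$. Moreover, $\psi$ is a $c\delta$-*-isomorphism
for an absolute constant $c$: each of the required relations is checked
by applying $\theta$ to both sides and using \eqref{E:dist}.
Proposition~\ref{P:arv} gives a unital completely positive map
$L:\A\to B(H)$ with $L(\psi(y))\approx y$. Therefore
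\[
L(x)\approx L(\psi(\theta(x)))\approx\theta(x)\qquad(x\in\ball\A).
\]

By Stinespring's theorem, $L(x)=P\pi_1(x)|_H$, where $\pi_1$ is a unital
*-representation on a space $K\supset H$ and $P$ is the projection onto
$H$. For $x\in\ball\A$ we have
\[
\|(I-P)\pi_1(x)P\|^2=\|L(x^*x)-L(x)^*L(x)\|\approx0 .
\]
Using this for $x$ and $x^*$, we see that Lemma~\ref{L:comm} applies to
$\pi_1(\A)$. There is a unitary $U$ with $\|U-I\|=o(1)$ such that
$U^*\pi_1(\A)U$ commutes with $P$. Then
\[
\pi(x)=U^*\pi_1(x)U|_H
\]
is a unital *-representation of $\A$ which is within $o(1)$ of $\theta$
on $\ball\A$. In particular, $\|\pi(x)\|\geq1-o(1)$ when $\|x\|=1$, so
$\pi$ is faithful for small $\delta$. Since $\theta$ has $\delta$-dense
range, $d(\pi(\A),\B)=o(1)$.

Now let $\B$ be a von Neumann algebra. By \eqref{E:closure},
$d(\pi(\A)'',\B)=o(1)$, and hence $d(\pi(\A)'',\pi(\A))<1$ for small
$\delta$. Riesz's lemma shows that the closed subspace $\pi(\A)$ equals
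$\pi(\A)''$. Theorem KK now gives a unitary $u$ with $\|u-I\|=o(1)$ and
$u\pi(\A)u^*=\B$. We replace $\pi$ by $u\pi(\cdot)u^*$.
\end{proof}

The next lemma supplies the $2\times2$ matrix units needed below. Note
that a partial isometry has square zero exactly when its initial and
final projections are orthogonal.

\begin{lemma}\label{L:units}
Let $\M$ be a von Neumann algebra and let $C$ be the largest central
projection for which $\M C$ is commutative. There are partial isometries
$V_1,V_2,V_3\in\M$ with $V_k^2=0$ and $\sum_kV_kV_k^*=I-C$.
\end{lemma}

\begin{proof}
It is enough to write $I-C=P_1+P_2+P_3$ with projections satisfying
$P_1\sim P_2$ and $P_3\precsim P_1$. On a summand of type I$_n$ with
$2\leq n<\infty$, take sums of $\lfloor n/2\rfloor$, $\lfloor n/2\rfloor$
and $n-2\lfloor n/2\rfloor$ diagonal matrix units. The identity of the
remaining noncommutative part is the sum of two equivalent projections
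\cite[6.3.3 and 6.5.6]{KR86}. Now take direct sums.
\end{proof}

Fix a free ultrafilter $\U$ on $\mathbb N$. The phrase ``almost all $j$''
refers to $\U$. For a sequence $(\A_j)$ of von Neumann algebras, let
$\A_\infty$ be the von Neumann algebra of bounded sequences $x=(x_j)$ with
$x_j\in\A_j$. Call $x$ \emph{null} if $\lim_\U\|x_j\|=0$. The ultraproduct
$\A_\U$ is the quotient $C^*$-algebra of $\A_\infty$ by the null
sequences, and $[x]$ or $[x_j]$ denotes the class of $x$. Contractions,
effects, projections and unitaries in $\A_\U$ are represented by
sequences of elements of the same kind.

Central projections can be lifted as well. Let $Z=[Z_j]$ be central, with
each $Z_j$ a projection. Whenever $Z_j$ is not central, there is a
nonzero partial isometry $v_j\in Z_j\A_j(I-Z_j)$, and
$\|Z_jv_j-v_jZ_j\|=1$. This cannot happen for almost all $j$, so we may
take every $Z_j$ to be central.

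We say that maps $\theta_j$ from subsets $X_j\subset\ball\A_j$ into
$\ball\B_j$ \emph{induce} a map $\Theta$ if
$\Theta[x_j]=[\theta_j(x_j)]$ for every choice of $x_j\in X_j$.

\begin{proposition}\label{P:lift}
Let $\A_j,\B_j$ be von Neumann algebras and let $\Theta:\A_\U\to\B_\U$ be
a Jordan *-isomorphism. Suppose that $\Theta$ is induced by maps
$\theta_j$ defined on the sets $\ball\A_j$, or on the sets $E(\A_j)$.
Then, for every $\eps>0$ and almost all $j$, the map $\theta_j$ is
uniformly within $\eps$ of a Jordan *-isomorphism of $\A_j$ onto $\B_j$.
\end{proposition}

\begin{proof}
If $\theta_j$ is given on effects, write $x\in\ball\A_j$ as
$x_1-x_2+ix_3-ix_4$, using the positive and negative parts of its real
and imaginary parts. Send $x$ to $y/\max\{1,\|y\|\}$, where
\[
y=\theta_j(x_1)-\theta_j(x_2)+i\theta_j(x_3)-i\theta_j(x_4).
\]
As $\Theta$ is a linear isometry, the new maps also induce $\Theta$. Their
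uniform distance from the old maps on $E(\A_j)$ therefore tends to $0$
along $\U$. So we may assume that $\theta_j$ is defined on $\ball\A_j$.

Kadison's decomposition \cite{Kad51}, applied to the second adjoint of
$\Theta$, gives a central projection $Z\in\B_\U^{**}$ such that
$Z\Theta(\cdot)$ is multiplicative and $(I-Z)\Theta(\cdot)$ is
antimultiplicative. We show that $Z$ can be chosen in $\B_\U$. Apply
Lemma~\ref{L:units} to $\A_\infty$, keep the names $C,V_k$ for the images
in $\A_\U$, and put $P_k=V_kV_k^*$. Then
\[
\Theta(P_k)\Theta(V_k)\Theta(V_k^*)
=Z\Theta(P_k)+(I-Z)\Theta(V_k^*V_kP_k)=Z\Theta(P_k).
\]
Summing over $k$, we get $Z\Theta(I-C)\in\B_\U$. The projection
$\Theta(C)$ is central, and $x\mapsto\Theta(C)\Theta(x)=\Theta(Cx)$ is
multiplicative because $\A_\U C$ is commutative. Hence $Z$ may be replaced
by $\Theta(C)+Z\Theta(I-C)\in\B_\U$.

Write $Z=[Z_j]$ with central projections $Z_j$, and reverse the product
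on $\B_j(I-Z_j)$. This changes neither the norm, the involution nor the
Jordan product of $\B_j$, and it turns $\Theta$ into a *-isomorphism.

Given $\delta>0$, we claim that $\theta_j$ is now a $\delta$-*-isomorphism
for almost all $j$. Otherwise one of the finitely many defining conditions
fails for almost all $j$. Choose elements, and scalars if needed, which
witness this failure for each such $j$. Their classes, together with the
limits of the scalars along $\U$, contradict the fact that $\Theta$ is a
*-isomorphism. Theorem~\ref{T:star} completes the proof.
\end{proof}

We turn to the sequential product. Since no continuity has been assumed,
it is not clear that approximate sequential isomorphisms induce any map
on $E(\A_\U)$. They do give an exact sequential map on $E(\A_\infty)$, but
this map is not injective. We therefore study sequential surjections.

\begin{lemma}\label{L:basic}
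Let $\M$ be a von Neumann algebra, let $\D$ be a $C^*$-algebra, and let
$f:E(\M)\to E(\D)$ be a surjective sequential map.
\begin{itemize}
\item[(i)] $f$ preserves the order, $f(0)=0$ and $f(I)=I$.
\item[(ii)] If $A,B$ commute, then so do $f(A),f(B)$, and
$f(AB)=f(A)f(B)$. In particular, $f$ sends projections to projections and
scalars to central elements.
\item[(iii)] $f(ABA)=f(A)f(B)f(A)$ for all $A,B\in E(\M)$.
\item[(iv)] If $\D$ is a quotient of a von Neumann algebra without
commutative direct summands, then $\|f(\half I)\|<1$.
\end{itemize}
\end{lemma}

\begin{proof}
If $A\leq B$, then $A^{1/2}=TB^{1/2}$ for a contraction $T\in\M$. Thus
$A=B\circ C$ with $C=T^*T\in E(\M)$, and $f(A)=f(B)\circ f(C)\leq f(B)$.
Together with surjectivity this proves (i). By the theorem of Gudder and
Nagy \cite{GN02}, two effects commute if and only if $A\circ B=B\circ A$.
This gives (ii), and then (iii) follows from $ABA=A^2\circ B$.

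Suppose that (iv) fails. As $f(\half I)$ is central, there is an
irreducible representation $\sigma$ of $\D$ which maps it to $I$. The
sequential map $F=\sigma f$ has range $E(\sigma(\D))$ and satisfies
$F(\half A)=F(A)$ for all $A$. By Lemma~\ref{L:units}, $\sigma(\D)$
contains a nonzero partial isometry $V$ with $V^2=0$. The projections
\[
R_1=VV^*,\qquad R_2=\half(VV^*+V+V^*+V^*V)
\]
satisfy $R_1R_2R_1=\half R_1$. Hence they do not commute, and their ranges
intersect in $\{0\}$.

Choose effects $A_k$ with $F(A_k)=I-R_k$, and let $B=\half(A_1+A_2)$. Then
$F(B)\geq F(\half A_k)=I-R_k$. Thus the range of $I-F(B)$ is contained in
the ranges of both $R_1$ and $R_2$, so $F(B)=I$. Write
$\half A_1=B\circ C$ with $C\in E(\M)$. Then $\half A_2=B\circ(I-C)$, and
consequently
\[
I-R_1=F(C),\qquad I-R_2=F(I-C).
\]
These operators commute by (ii), which is a contradiction.
\end{proof}

The use of $2\times2$ matrix units to locate $f(\half I)$ in the next
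proof follows an idea in \cite{Mol03}, where it is credited to Hakeda.

\begin{lemma}\label{L:linear}
Let $f:E(\M)\to E(\D)$ be a surjective sequential map, where $\M$ is a von
Neumann algebra, and suppose that $f(P)+f(I-P)=I$ for every projection
$P\in\M$. If $\M$ has no commutative direct summand, or if
$f(\half I)=\half I$, then $f$ extends to a linear map $\M\to\D$ which
preserves adjoints and squares.
\end{lemma}

\begin{proof}
If an effect $A$ commutes with a projection $P$, then
Lemma~\ref{L:basic}(ii) gives $f(A)=f(AP)+f(A(I-P))$. By induction,
\begin{equation}\label{E:simple}
f\Bigl(\sum_k\lambda_kP_k\Bigr)=\sum_kf(\lambda_kI)f(P_k)
\end{equation}
for finitely many orthogonal projections $P_k$ and $\lambda_k\in[0,1]$.

Assume that $\M$ has no commutative direct summand. Take $V_k$ from
Lemma~\ref{L:units}, and consider the projections $P_k=V_kV_k^*$ and
$Q_k=\half(P_k+V_k+V_k^*+V_k^*V_k)$. Since
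$P_kQ_kP_k=P_k(I-Q_k)P_k=\half P_k$, we have
\[
f(P_k)=f(P_k)\bigl(f(Q_k)+f(I-Q_k)\bigr)f(P_k)=2f(\half I)f(P_k).
\]
Summing over $k$ shows that $f(\half I)=\half I$ in this case too.

Taking products and square roots, we get $f(2^{-t}I)=2^{-t}I$ for all
positive dyadic rationals $t$. By monotonicity, $f(\lambda I)=\lambda I$
for all $\lambda\in[0,1]$, and so $f(\lambda A)=\lambda f(A)$. Extend $f$
to the positive cone of $\M$ by homogeneity. The extension preserves the
order and the products $ABA$.

For $t\geq0$ we claim that
\begin{equation}\label{E:shift}
f(A+tI)=f(A)+tI\qquad(A\geq0).
\end{equation}
When $A$ has finite spectrum this follows from \eqref{E:simple}. In
general, given $\eta>0$, choose $A'\geq0$ with finite spectrum such that
$A'\leq A\leq A'+\eta I$. Both sides of \eqref{E:shift} then lie between
$f(A')+tI$ and $f(A')+(t+\eta)I$, and the claim follows.

Monotonicity and \eqref{E:shift} imply that
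$\|f(A)-f(B)\|\leq\|A-B\|$. For positive $A,B$, apply $f$ to
\[
(I+tA)(I+tB)(I+tA)=I+t(2A+B)+O(t^2)\qquad(t\downarrow0).
\]
The result is
\[
I+t\bigl(2f(A)+f(B)\bigr)+O(t^2)=I+tf(2A+B)+O(t^2).
\]
Hence $f$ is additive on the positive cone, and it extends to a positive
unital linear map. This map preserves the squares of positive elements.
By polarization it preserves all squares.
\end{proof}

\begin{proposition}\label{P:seq}
Let $\A_j,\B_j$ be von Neumann algebras and let
$\phi_j:E(\A_j)\to E(\B_j)$ be $\delta_j$-sequential isomorphisms, where
$\delta_j\to0$. Suppose that none of the algebras has a commutative direct
summand, or that $\|\phi_j(\half I)-\half I\|\to0$. Then the maps $\phi_j$
induce a Jordan *-isomorphism of $\A_\U$ onto $\B_\U$.
\end{proposition}

\begin{proof}
Let $\psi_j$ be the approximate inverses given by the definition. Write
$\phi(A)=(\phi_j(A_j))$ and $\psi(B)=(\psi_j(B_j))$, and define
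\[
\begin{aligned}
f&:E(\A_\infty)\to E(\B_\U),&\qquad f(A)&=[\phi(A)],\\
g&:E(\B_\infty)\to E(\A_\U),&\qquad g(B)&=[\psi(B)].
\end{aligned}
\]
Both maps are sequential. They are surjective, since
\begin{equation}\label{E:inverse}
f(\psi(B))=[B],\qquad g(\phi(A))=[A].
\end{equation}
Also, each of them takes the same value on two sequences which agree for
almost all $j$.

We first show that $f(\half I)$ and $g(\half I)$ have norm less than $1$.
Under the first hypothesis, $\A_\infty$ and $\B_\infty$ have no
commutative direct summands, and Lemma~\ref{L:basic}(iv) applies. Under
the second, $f(\half I)=\half I$ and $\phi_j(\half I)\geq\frac14I$ for
large $j$, so that
\[
g(\half I)^2=g(\tfrac14I)\leq g(\phi(\half I))=\half I .
\]

Let $A\in E(\A_\infty)$ be null. For each $k$ we have $A_j\leq2^{-k}I$ for
almost all $j$, and hence $f(A)\leq f(\half I)^k$. Thus $f(A)=0$. In the
same way, $g$ vanishes on null sequences. Conversely, if $f(A)=0$, then
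$\phi(A)$ is null, and \eqref{E:inverse} gives $[A]=0$. We have proved that
\begin{equation}\label{E:kernel}
f(A)=0\Longleftrightarrow[A]=0 .
\end{equation}

Now let $P\in\A_\infty$ be a projection. By Lemma~\ref{L:basic}, $f(P)$
and $f(I-P)$ are orthogonal projections. Choose an effect $C$ with
\[
f(C)=I-f(P)-f(I-P).
\]
Then $f$ vanishes at $PCP$ and at $(I-P)C(I-P)$, so these sequences are
null by \eqref{E:kernel}. Since
\[
0\leq C\leq2\bigl(PCP+(I-P)C(I-P)\bigr),
\]
the sequence $C$ is null as well, and $f(C)=0$.

By Lemma~\ref{L:linear}, $f$ extends to a linear surjection
$\A_\infty\to\B_\U$ preserving adjoints and squares. The null effects span
the ideal of null sequences, so $f$ vanishes on that ideal. Conversely, if
$x$ is a self-adjoint contraction with $f(x)=0$, then $f(x^2)=0$, and $x$
is null by \eqref{E:kernel}. Therefore $f$ descends to a Jordan
*-isomorphism on $\A_\U$.
\end{proof}

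The remaining results now follow quickly.

\begin{proof}[Proof of Theorem~\ref{T:seq}]
Suppose that the statement fails for some $\eps>0$. Then there are
counterexamples $\phi_j:E(\A_j)\to E(\B_j)$ with $\delta_j\to0$. Passing to
a subsequence, we may assume that all of them satisfy (a), or that all of
them satisfy (b). By Proposition~\ref{P:seq} they induce a Jordan
*-isomorphism of the ultraproducts. By Proposition~\ref{P:lift}, almost
every $\phi_j$ is within $\eps$ of a Jordan *-isomorphism. This is a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:metric}]
Again take counterexamples $\theta_j$ with $\delta_j\to0$, either all on
sets of effects or all on unit balls. They induce a surjective isometry
$T$ between the corresponding subsets of $\A_\U$ and $\B_\U$. By
Mankiewicz's theorem \cite{Man72}, a surjective isometry between closed
convex sets with nonempty interior in real normed spaces extends to an
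affine isometry of the spaces. In particular, it preserves centres of
symmetry.

In the case of effects, $A\mapsto2A-I$ identifies the effects with the
unit ball of the self-adjoint part. By Kadison's theorem \cite{Kad52}, a
surjective linear isometry between self-adjoint parts is a Jordan
*-isomorphism multiplied by a central self-adjoint unitary. Thus
\[
T(A)=Z\Theta(A)+(I-Z)(I-\Theta(A)),
\]
where $\Theta$ is a Jordan *-isomorphism and $Z=[Z_j]$ with central
projections $Z_j$. Put $r_j(B)=Z_jB+(I-Z_j)(I-B)$.

In the case of unit balls, $T$ extends to a surjective real-linear
isometry. Such a map between $C^*$-algebras has the form
\[
T(x)=U\bigl(Z\Theta(x)+(I-Z)\Theta(x)^*\bigr),
\]
with $\Theta$ and $Z$ as before and $U$ unitary \cite{HW12}. Write
$U=[U_j]$ with unitaries $U_j$, and put
$r_j(y)=Z_jU_j^*y+(I-Z_j)(U_j^*y)^*$.

In both cases $r_j$ is an isometry of the target set onto itself, and the
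maps $r_j\theta_j$ induce $\Theta$. Proposition~\ref{P:lift} gives, for
almost all $j$, a Jordan *-isomorphism $\Phi_j$ within $\eps$ of
$r_j\theta_j$. Then $r_j^{-1}\Phi_j$ is a surjective isometry within $\eps$
of $\theta_j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:rigid}]
Metric spaces at Gromov--Hausdorff distance less than $\delta$ admit a
$2\delta$-isometry. Also, a linear bijection $T$ with $\|T\|=1$ and
$\|T^{-1}\|\leq1+\delta$ restricts to a $2\delta$-isometry between the unit
balls. So (i) follows from Theorem~\ref{T:metric}.

For (ii), let $\theta:\ball\A\to\ball\B$ be a $\delta$-*-isomorphism with
approximate inverse $\psi$, and let $\pi_u,\sigma_u$ be the universal
representations of $\A,\B$. Theorem~\ref{T:star} provides faithful
representations $\pi$ of $\A$ and $\sigma$ of $\B$ which are within $o(1)$
of $\sigma_u\theta$ and $\pi_u\psi$, respectively. Hence
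\[
d\bigl((\pi\oplus\pi_u)(\A),(\sigma_u\oplus\sigma)(\B)\bigr)=o(1).
\]
The weak closures of these algebras are *-isomorphic to $\A^{**}$ and
$\B^{**}$. For small $\delta$ they are unitarily conjugate, by
\eqref{E:closure} and Theorem KK. Finally, there is an absolute constant
such that a $C^*$-algebra whose distance $d$ from a separable nuclear
$C^*$-algebra is less than this constant is *-isomorphic to it
\cite{CSSWW12}. This gives the last assertion.
\end{proof}

\end{document}
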